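\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\D{\mathbb D}
\def\P{\mathbb P}
\def\tr{\operatorname{tr}}
\def\Prob{\operatorname{Prob}}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{coro}{Corollary}
\renewcommand{\thecoro}{\Alph{coro}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{ques}[prop]{Question}
\theoremstyle{remark}
\newtheorem{defi}[prop]{Definition}

\title{Sparse excursions and Newhouse sinks\\ for typical surface diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a prevalent $C^r$-diffeomorphism in dimension two, and a saddle or a hyperbolic set of dimension less than one. We show that an orbit with $k$ points outside a neighborhood of this set is hyperbolic up to a factor $\exp(Ck^\tau)$, whatever its length. Hence a sink of large period $N$ has at least $N^\theta$ points outside this neighborhood. Gorodetski and Kaloshin had obtained a statement of this kind near one homoclinic orbit, with a superexponential relation between $k$ and $N$. We also show, with no assumption on the dimension, that a typical sink can lose much hyperbolicity at one point only if its orbit returns very close to that point.
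\end{abstract}

\section*{Introduction}

Newhouse \cite{Ne74,Ne79} discovered that a dissipative surface diffeomorphism can have infinitely many sinks, and that this is topologically generic in open sets near every homoclinic tangency. The Palis--Takens renormalization \cite{PT93} explains how these sinks appear. An orbit spends a long time near a saddle and then passes through a fold, which cancels the expansion it has accumulated.

Berger \cite{Be14} made this renormalization uniform along hyperbolic sets. One of his aims was to measure the parameter set of the Newhouse phenomenon, and with De Simoi he showed that its Hausdorff dimension is at least $1/2$ \cite{BdS}. Behind this estimate lies the following question, to which Palis conjectured a positive answer \cite{PT93,Pa08}.

\begin{ques}\label{question}
Does a surface diffeomorphism have finitely many sinks with probability one?
\end{ques}

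The difficulty is that a sink may pass through the folds many times, and that each passage can make the next one more degenerate. In this work we bound this accumulation. We first need a few definitions.

Let $\D$ be the closed unit disk of $\R^2$, and let $\mathcal C^r$ be the Banach space of maps $\R^2\to\R^2$ whose derivatives of order $0,\dots,r$ are continuous and bounded. We call $f\in\mathcal C^r$ a \emph{diffeomorphism} if $f|\D$ is an embedding, and we consider only orbits contained in $\D$. A \emph{sink} is a periodic orbit whose multipliers have modulus at most $1$.

\begin{defi}[\cite{HSY}]
A property holds for a \emph{prevalent} diffeomorphism if there is a compactly supported probability measure on $\mathcal C^r$ such that, for every $f_0\in\mathcal C^r$ and almost every $\xi$, the map $f_0+\xi$ has the property whenever it is a diffeomorphism.
\end{defi}

By Fubini's theorem, almost every perturbation $(f_p+\xi)_p$ of a given finite-parameter family then has the property for Lebesgue almost every $p$. Our measure is explicit, and its support can be taken arbitrarily small (\S\ref{secnoise}).

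\begin{defi}
Let $\Lambda$ be a compact hyperbolic set of saddle type. Put
\[d^u=\sup_\mu \frac{h(\mu)}{\lambda^u(\mu)},\qquad d^s=\sup_\mu \frac{h(\mu)}{|\lambda^s(\mu)|},\]
where $\mu$ runs over the invariant probability measures on $\Lambda$, $h$ is the entropy and $\lambda^u,\lambda^s$ are the Lyapunov exponents. The set $\Lambda$ is \emph{thin} if $d^u+d^s<1$.
\end{defi}

For a horseshoe, $d^u+d^s$ is the Hausdorff dimension \cite{MM}. Every periodic saddle is thin, and so is every invariant compact subset of zero entropy of any horseshoe.

\begin{defi}
A \emph{segment} is a finite sequence $(x_a,\dots,x_c)$ of points of $\D$ with $f(x_t)=x_{t+1}$. We put $A_{s,t}=Df^{t-s}(x_s)$ and $A_t=Df(x_t)$. An \emph{excursion} from a set $V$ is an index $t<c$ with $x_t\notin V$. Given a rate $\chi>0$, the segment is \emph{$R$-hyperbolic} if for all $a\le s\le t\le u\le c$:
\begin{gather}
\|A_{s,u}\|\ge e^{-R}\,\|A_{s,t}\|\,\|A_{t,u}\|,\tag{$\mathcal H_1$}\\
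\min\big(\|A_{s,t}\|,\|A_{s,t}^{-1}\|\big)\ge e^{\chi(t-s)-R}.\tag{$\mathcal H_2$}
\end{gather}
\end{defi}

\begin{theo}\label{thA}
Let $2\le r<\infty$. For a prevalent diffeomorphism, every thin hyperbolic set has a neighborhood $V$ and constants $\chi,C,\tau>0$ with the following property. Every segment with $k$ excursions from $V$ is $C(k+1)^\tau$-hyperbolic with rate $\chi$.
\end{theo}

The bound does not depend on the length of the segment, and nothing is assumed on the dynamics outside $V$.

\begin{coro}\label{corA}
In this setting there is $\theta>0$ such that every periodic orbit of large period $N$ with fewer than $N^\theta$ points outside $V$ is a saddle, with exponents of modulus at least $\chi/2$. In particular, every sink of large period $N$ has at least $N^\theta$ points outside $V$.
\end{coro}

In the $C^\infty$ case we obtain $N^{1/\omega(N)}$ instead of $N^\theta$, for any prescribed function $\omega\to\infty$ (\S\ref{secinfty}). Theorem \ref{thA} is false without the thinness assumption, and Corollary \ref{corA} is false for topologically generic maps (\S\ref{secopt}).

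The second theorem involves no hyperbolic set. Let $x=x_0$ be a point of minimal period $N$, with orbit $(x_t)_{t\in\Z}$. Its \emph{isolation} $d(x)$ is the minimum of $1$ and of its distance to the other points of its orbit. Its \emph{defect} is
\[\kappa(x)=\max\Big\{\|A_{0,N}\|,\ \frac{\|A_{-p,0}\|\,\|A_{0,q}\|}{\|A_{-p,q}\|}\ :\ p,q\ge0,\ p+q\le N\Big\}.\]

\begin{theo}\label{thB}
Let $2\le r<\infty$. For a prevalent diffeomorphism there is $C>0$ such that every point $x$ of every sink, of minimal period $N$, satisfies
\[\kappa(x)\le C\,N^4\,d(x)^{-(3r+5)}.\]
\end{theo}

\begin{coro}\label{corB}
For a prevalent diffeomorphism, every hyperbolic set of saddle type, thin or not, has a neighborhood $V$ and a constant $c>0$ with the following property. If a sink of large minimal period $N$ has $k\le cN/\log N$ points outside $V$, then one of these points is within distance $e^{-cN/k}$ of another point of the sink.
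\end{coro}

\paragraph{What is not proved}
These results fall short of Question \ref{question}. Near a thin set they say nothing about sinks with more than $N^\theta$ excursions, and our $\theta$ is small. Near a thick horseshoe they leave open the sinks which pass twice at almost the same place. They also use infinitely many parameters, so they do not apply to a fixed family such as the H\'enon family.

\paragraph{Progress with respect to previous works}
Tedeschini-Lalli and Yorke \cite{TLY} showed that infinitely many sinks making a single turn along a homoclinic orbit occur with probability zero. Near a thick horseshoe, Corollary \ref{corB} extends this to sinks which make many turns and do not nearly repeat one of their points.

The closest result is that of Gorodetski and Kaloshin \cite{GK}. They consider a saddle with a quadratic homoclinic tangency, and sinks which stay near the orbit of tangency and make $s$ turns along it. They show that, with probability one, only finitely many of them have a period exceeding a superexponential function of $s$. Such a sink has $O(s)$ excursions. So Corollary \ref{corA} replaces their threshold by a polynomial one, removes the localization and the assumption on the tangency, and replaces the saddle by any thin set. Unlike theirs, our perturbations are not analytic.

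For the notion of typicality of Kolmogorov, Berger \cite{Be16} showed that finiteness fails for local diffeomorphisms of surfaces and for diffeomorphisms in higher dimension; see also \cite{BCP}. That notion is different from prevalence.

Several of our tools are borrowed.
\begin{itemize}
\item Perturbing an orbit at a point where it does not nearly recur is the basic idea of Kaloshin and Hunt \cite{KH}, which is also used in \cite{GK}.
\item The count behind the threshold $d^u+d^s<1$ is that of Palis and Takens \cite{PT93}.
\item Doubling a scale and excluding one resonance at each step is the usual scheme of multiscale analysis. Lemma \ref{matrices} is a form of the avalanche principle \cite{GS}.
\item Theorem \ref{thB} is a Kac--Rice computation.
\end{itemize}
The new point is that the quantity we double is the number of excursions, and not the time. If two hyperbolic segments are joined and a large cancellation occurs at the junction, then the junction is automatically far from all the other relevant points of both segments. A perturbation there leaves the two segments unchanged. So we never have to continue a tangency or control its order, and no normal form is needed.

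\subsection*{Notations}
For every diffeomorphism there is an integer $L\ge2$ such that for all $x,x'\in\D$, with $y=f(x)$, $y'=f(x')$, $A=Df(x)$ and $A'=Df(x')$:
\begin{equation}\tag{$\mathcal L$}
\left\{\begin{array}{l}
\|A^{\pm1}\|\le L,\qquad L^{-1}|x'-x|\le|y'-y|\le L|x'-x|,\\[2pt]
\|A'^{\pm1}-A^{\pm1}\|\le L\min(|x'-x|,|y'-y|),\\[2pt]
|y'-y-A(x'-x)|\le L|x'-x|^2,\qquad |x'-x-A^{-1}(y'-y)|\le L|y'-y|^2.
\end{array}\right.
\end{equation}
A $2\times2$ matrix satisfies $\|A^{-1}\|=\|A\|/|\det A|$. Hence $(\mathcal H_1)$ holds for the inverse matrices as well, and $(\mathcal L)$, $(\mathcal H_1)$, $(\mathcal H_2)$ are unchanged when time is reversed.

Given two segments $(x_t)$ and $(x'_t)$ with the same indices, we put $\Delta_t=x'_t-x_t$. They are \emph{$\rho$-close} if $|\Delta_t|\le\rho$ for every $t$. The line spanned by a vector $v$ is denoted by $[v]\in\P^1$. The distance on $\D\times\P^1$ is the maximum of the Euclidean distance and of the angle.

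All the events below are obtained from Borel sets by projections and countable Boolean operations, so they are measurable.

\section{A random perturbation}\label{secnoise}

Fix $\epsilon_0\in(0,1]$, and a smooth function $\varphi$ equal to $1$ on $\{|x|\le2\}$ and supported in $\{|x|\le3\}$. For $m\ge1$ put
\[\epsilon_m=\epsilon_0\,2^{-(r+1)m},\qquad G_m=\{z\in2^{-m}\Z^2:|z|\le2\}.\]
Let $\zeta_{m,z}\in\R^2$ be vectors and $B_{m,z}$ be $2\times2$ matrices, all of whose entries are independent and uniform in $[-1,1]$. We put
\[\xi(x)=\sum_{m\ge1}\epsilon_m\sum_{z\in G_m}\varphi\big(2^m(x-z)\big)\,\big(\zeta_{m,z}+2^mB_{m,z}(x-z)\big).\]
For each $m$ the supports have bounded overlap, so the $m^{th}$ term has $C^r$-norm $O(\epsilon_02^{-m})$. Thus the law of $\xi$ is compactly supported in $\mathcal C^r$. From now on $f_0$ is fixed and $f=f_0+\xi$.

Let $D_{m,z}$ and $\hat D_{m,z}$ be the closed disks with center $z$ and radii $2^{-m}$ and $3\cdot2^{-m}$. The disks $(D_{m,z})_{z\in G_m}$ cover $\D$, and there are at most $25\cdot4^m$ of them.

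We will often fix $(m,z)$ and condition on all the coefficients except $(\zeta,B)=(\zeta_{m,z},B_{m,z})$. Let $g$ be the map obtained for $(\zeta,B)=0$. Then $f=g$ outside $\hat D_{m,z}$, and on $D_{m,z}$ we have
\begin{equation}\label{local}
f(x)=g(x)+\epsilon_m\big(\zeta+2^mB(x-z)\big),\qquad Df(x)=Dg(x)+\epsilon_m2^mB.
\end{equation}
Every matrix $G\ne0$ has an entry of modulus at least $\|G\|/2$. Hence for all $t\in\R$ and $\delta>0$:
\begin{equation}\label{small}
\Prob\big(|t+\tr(BG)|\le\delta\big)\le 2\delta/\|G\|.
\end{equation}
For unit vectors $e$ and $v$, this applies to $\langle e,Bv\rangle=\tr(Bve^T)$, with $\|G\|=1$.

\section{Regular segments and their directions}

\subsection{Definitions}
Given $L\ge\max(2,e^\chi)$ and $R\ge1$, put
\[n(R)=\lceil 8R/\chi\rceil,\qquad \rho(R)=L^{-2n(R)}\le e^{-16R}.\]

\begin{defi}
Consider a family of segments $(x_0,\dots,x_p)$ of various lengths $p\ge0$. A \emph{$\rho$-partition} of this family is a countable partition whose classes consist of segments of the same length which are pairwise $\rho$-close. Its \emph{forward weight} and its \emph{backward weight} are
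\[\sum_{\text{classes}}\sup\|A_{0,p}\|^{-\alpha}\qquad\text{and}\qquad\sum_{\text{classes}}\sup\|A_{0,p}^{-1}\|^{-\beta},\]
where each supremum is taken over the class.
\end{defi}

\begin{defi}
A set of \emph{data} consists of positive integers $L,R_*,Z_*$, of positive rationals $\chi,\alpha,\beta$ with $\alpha+\beta<1$ and $L\ge\max(2,e^\chi)$, and of a finite union $V$ of open disks with rational centers and radii. A diffeomorphism is \emph{adapted} to the data if it satisfies $(\mathcal L)$ and:
\begin{itemize}
\item[$(\mathcal T_1)$] every segment without excursion from $V$ is $R_*$-hyperbolic with rate $\chi$;
\item[$(\mathcal T_2)$] the family of these segments has a $\rho(R_*)$-partition of forward weight at most $Z_*$, and one of backward weight at most $Z_*$.
\end{itemize}
\end{defi}

There are countably many sets of data. We fix one, together with a sequence $(R_j)_{j\ge0}$ such that $R_0\ge R_*$ and $R_{j+1}\ge4R_j$.

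In \S\S2--5 the letter $C$ denotes constants which depend only on the data, on $r$ and on $\epsilon_0$, unless stated otherwise. In particular they depend neither on $j$, nor on the sequence $(R_j)$, nor on the number $K$ below. The expression ``$R_0$ is large'' refers to a bound with the same dependence.

\begin{defi}
A segment is \emph{$j$-regular} if it has fewer than $2^j$ excursions and if, for every $i\le j$, each of its subsegments with fewer than $2^i$ excursions is $R_i$-hyperbolic.
\end{defi}

Subsegments of a $j$-regular segment are $j$-regular. Regularity depends only on the restriction of $f$ to a neighborhood of the points of the segment other than the last one.

\begin{defi}\label{defS}
Let $R=R_j$ and $K>0$. The set $\mathcal S^+\subset\D\times\P^1$ consists of the pairs $(x_0,[v])$, with $|v|=1$, for which there is a $j$-regular segment $(x_0,\dots,x_p)$ such that
\[e^K\le\|A_{0,p}\|\le Le^K\qquad\text{and}\qquad|A_{0,t}v|\le e^{4R}\quad\text{for }0\le t\le p.\]
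The set $\mathcal S^-$ is defined in the same way, with a $j$-regular segment $(x_{-p},\dots,x_0)$ and the matrices $A_{-t,0}^{-1}$.
\end{defi}

These sets are finite-time versions of the stable and unstable laminations, together with their tangent lines.

\subsection{Statements}
The first proposition is classical in substance. It is proved in \S\ref{proofthin}.

\begin{prop}\label{thin}
If a diffeomorphism has a thin hyperbolic set $\Lambda$, then it is adapted to some data with $V\supset\Lambda$. Without thinness, one can still obtain $(\mathcal L)$ and $(\mathcal T_1)$.
\end{prop}

The second one says that the excursions do not increase the dimension of the laminations. It is proved in \S\ref{proofcover}.

\begin{prop}\label{cover}
Let $f$ be adapted, let $R_0$ be large, and let $R=R_j\le K\le e^{R/2}$. Then $\mathcal S^+$ can be covered by $e^{(1+\alpha)K+CR}$ sets, and $\mathcal S^-$ by $e^{(1+\beta)K+CR}$ sets, of diameter at most $e^{CR-K}$.
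\end{prop}

We will use two elementary lemmas, whose proofs are postponed to \S\ref{seccomp}.

\begin{lemm}\label{matrices}
Let $F,P$ be invertible $2\times2$ matrices and let $v$ be a unit vector. Then
\begin{equation}\label{ma}
\frac{\|FP\|}{\|F\|\,\|P\|}\le\frac{|Fv|}{\|F\|}+\frac{|P^{-1}v|}{\|P^{-1}\|}.
\end{equation}
If moreover $\|FP\|\ge e^{-R}\|F\|\,\|P\|$ with $R\ge0$, then
\begin{equation}\label{mb}
|Pv|\le\|P\|\,\frac{|FPv|}{\|FP\|}+\frac{3e^R}{\|P^{-1}\|}.
\end{equation}
\end{lemm}

\begin{lemm}\label{perturb}
Let $(x_0,\dots,x_p)$ be $R$-hyperbolic. Let $\bar A_t$ be matrices with $\|\bar A_t-A_t\|\le\eta$, where $p\eta Le^{2R}\le1/20$. Then for every $t\le p$,
\[\|\bar A_{t-1}\cdots\bar A_0-A_{0,t}\|\le\tfrac1{10}\|A_{0,t}\|.\]
\end{lemm}

Here is the form in which \eqref{ma} is used. Let $n=n(R)$, and suppose that $(x_{t-n},\dots,x_{t+n})$ is $R$-hyperbolic. By $(\mathcal H_1)$, $(\mathcal H_2)$ and \eqref{ma}, every vector $v$ satisfies
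\begin{equation}\label{grow}
|A_{t,t+n}v|+|A_{t-n,t}^{-1}v|\ge e^{\chi n-2R}|v|\ge e^{6R}|v|.
\end{equation}

\section{Gluing of regular segments}

\subsection{Proof of Theorem \ref{thA}}\label{secproofA}
The following is the main estimate. It is proved in \S\ref{proofglue}.

\begin{prop}\label{glue}
There is a constant $C_*$, depending only on the data, $r$ and $\epsilon_0$, such that if $R_0$ is large, then for every $j\ge0$ the following event $\mathcal B_j$ has probability at most $e^{-R_j}$:

The map $f$ is an adapted diffeomorphism, and it has a segment $(x_a,\dots,x_c)$ with $a\le0<c$ such that $(x_a,\dots,x_0)$ and $(x_1,\dots,x_c)$ are $j$-regular and
\[\|A_{a,c}\|\le e^{-C_*R_j}\,\|A_{a,0}\|\,\|A_{1,c}\|.\]
\end{prop}

Put $D=\max(4,C_*+3)$ and $R_j=D^jR_0$. The union of the events $\mathcal B_j$ has probability at most $2e^{-R_0}$. So, almost surely, there are arbitrarily large integers $R_0$ for which none of them occurs. Fix such an $R_0\ge\chi+2\log L$, and suppose that $f$ is adapted. We show by induction on $j$ that
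\begin{equation}\label{induction}
\text{every segment with fewer than $2^j$ excursions is $R_j$-hyperbolic.}
\end{equation}

For $j=0$ this is $(\mathcal T_1)$. Assume it up to $j$, so that every segment with fewer than $2^j$ excursions is $j$-regular. Take a segment with at least $2^j$ and fewer than $2^{j+1}$ excursions, and give the index $0$ to its $2^j$-th excursion. The part with indices $\le0$ and the part with indices $\ge1$ are $j$-regular. Put $R=R_j$. As $\mathcal B_j$ does not occur, for all $s\le0<u$:
\begin{equation}\label{junction}
\|A_{s,u}\|\ge e^{-C_*R}\,\|A_{s,0}\|\,\|A_{1,u}\|.
\end{equation}
It suffices to check $(\mathcal H_1)$ and $(\mathcal H_2)$ on such intervals $[s,u]$. If $s\le t\le0$, then
\[\|A_{s,u}\|\ge e^{-(C_*+1)R}\|A_{s,t}\|\,\|A_{t,0}\|\,\|A_{1,u}\|\ge L^{-1}e^{-(C_*+1)R}\|A_{s,t}\|\,\|A_{t,u}\|.\]
The case $1\le t\le u$ is symmetric. Dividing \eqref{junction} by $|\det A_{s,u}|$ gives the same inequality for the inverses, up to a factor $|\det A_0|^{-1}\ge L^{-2}$. So both $\|A_{s,u}\|$ and $\|A_{s,u}^{-1}\|$ are at least
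\[L^{-2}e^{\chi(u-s-1)-(C_*+2)R}\ge e^{\chi(u-s)-DR}.\]
This proves \eqref{induction} for $j+1$.

For a segment with $k$ excursions, take $j=\lceil\log_2(k+1)\rceil$. Then $R_j\le DR_0(k+1)^\tau$ with $\tau=\log_2D$. There are countably many sets of data, so Proposition \ref{thin} completes the proof of Theorem \ref{thA}.\qed

\subsection{Applications}

\subsubsection{Periodic orbits (Proof of Corollary \ref{corA})}
Consider a periodic orbit of period $N$ such that $(x_0,\dots,x_{2N})$ is $R$-hyperbolic. Let $M=A_{0,N}$ and let $\varrho$ be its spectral radius. The Cayley--Hamilton theorem gives $\|M^2\|\le2\varrho\|M\|+\varrho^2\le3\varrho\|M\|$. By $(\mathcal H_1)$ we have $\|M^2\|\ge e^{-R}\|M\|^2$. Hence by $(\mathcal H_2)$:
\begin{equation}\label{radius}
\varrho\ge\tfrac13e^{\chi N-2R}.
\end{equation}
The same bound holds for $M^{-1}$. If the orbit has $k<N^\theta$ points outside $V$, then Theorem \ref{thA} gives $R=O((2k+1)^\tau)$. This is $o(N)$ as soon as $\theta<1/\tau$.\qed

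\subsubsection{The case $r=\infty$}\label{secinfty}
Let $\psi$ be a nondecreasing unbounded function with $3\le\psi(t)\le t+3$, and take $\epsilon_m=\epsilon_02^{-m\psi(m)}$. Then the law of $\xi$ is compactly supported in the $C^\infty$-topology.

The size of $\epsilon_m$ is used only in \eqref{total} below, where $C_1R$ has to be replaced by $C_1R\,\psi(C_1R)$. We multiply $K$ by the factor $\psi(C_1R)$; the condition $K\le e^{R/2}$ still holds for large $R$. Proposition \ref{glue} follows with $C_*R_j\psi(C_*R_j)$ in the place of $C_*R_j$. The induction of \S\ref{secproofA} then gives \eqref{induction} with $R_{j+1}=DR_j\psi(DR_j)$.

Take a sink of large period $N$ with $k$ points outside $V$, and let $j=\lceil\log_2(2k+1)\rceil$. By \eqref{radius} we have $R_j\ge\chi N/3$. As long as $R_i<\chi N/3$, we have $R_{i+1}\le D\psi(N^2)R_i$. Hence $j\ge c\log N/\log\psi(N^2)$ for some $c>0$. Given $\omega\to\infty$, choose $\psi$ so that $\log\psi(N^2)=o(\omega(N))$. Then $k\ge N^{1/\omega(N)}$ for large $N$.

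\subsubsection{On the hypotheses}\label{secopt}
Suppose that a stable manifold of $\Lambda$ is tangent to an unstable manifold of $\Lambda$. The orbit of tangency has finitely many excursions from any neighborhood of $\Lambda$, and it carries a vector which tends to $0$ in both directions of time. By \eqref{ma}, the conclusion of Theorem \ref{thA} fails. Such tangencies occur on open sets \cite{Ne79}, and Moreira and Yoccoz \cite{MY} obtain them from horseshoes of any dimension larger than $1$. So the threshold in Theorem \ref{thA} cannot be raised.

Now consider an open set in which homoclinic tangencies of a dissipative saddle are dense. By the Palis--Takens renormalization, for each $n$ an open and dense subset consists of maps with a sink of period $N\ge n$ which has fewer than $\log N$ points at distance more than $1/n$ from the orbit of the saddle. So the conclusion of Corollary \ref{corA} fails on a residual subset.

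\section{Proof of the gluing (Proposition \ref{glue})}\label{proofglue}

Put $R=R_j$ and $n=n(R)$. Let $K\ge R$ be a multiple of $R$, to be chosen at the end, and put
\[\ell=\lceil(K+R)/\chi\rceil+3n+1.\]
We estimate the probability that $f$ is adapted and has a segment as in the statement with
\begin{equation}\label{cancel}
\|A_{a,c}\|\le L^{-2\ell-2}\,\|A_{a,0}\|\,\|A_{1,c}\|.
\end{equation}

\paragraph{A vector which is expanded in neither direction.}
We have $\|A_{a,c}\|\ge L^{-c}\|A_{a,0}\|$ and $\|A_{1,c}\|\le L^{c-1}$, so \eqref{cancel} gives $c>\ell+1$. In the same way $|a|>\ell$.

Let $w$ be a unit vector with $|A_{a,0}w|=\|A_{a,0}\|$. Put $v=A_{a,0}w/\|A_{a,0}\|$ and $v^+=A_0v/|A_0v|$. By $(\mathcal H_1)$ and $(\mathcal H_2)$, for $0\le t\le|a|$:
\begin{equation}\label{back}
|A_{-t,0}^{-1}v|\le\frac{\|A_{a,-t}\|}{\|A_{a,0}\|}\le\frac{e^R}{\|A_{-t,0}\|}\le e^{2R}.
\end{equation}
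By \eqref{cancel} we have $|A_{1,c}v^+|\le L^{-2\ell-1}\|A_{1,c}\|$. We apply \eqref{mb} with $P=A_{1,t}$ and $F=A_{t,c}$. For $1\le t\le\ell+1$ this gives
\begin{equation}\label{forth}
|A_{1,t}v^+|\le L^{t-1}L^{-2\ell-1}+3e^{2R}\le4e^{2R}.
\end{equation}

Let $p^+\ge1$ be the first index with $\|A_{1,p^+}\|\ge e^K$, and let $p^-\ge0$ be the first with $\|A_{-p^-,0}^{-1}\|\ge e^K$. By $(\mathcal H_2)$ both are at most $\ell-3n$, and by minimality both norms are at most $Le^K$. Hence the segments $(x_{-p^-},\dots,x_0)$ and $(x_1,\dots,x_{p^+})$ show that
\begin{equation}\label{match}
(x_0,[v])\in\mathcal S^-\qquad\text{and}\qquad\big(f(x_0),[Df(x_0)v]\big)\in\mathcal S^+.
\end{equation}

\paragraph{The junction is isolated.}
We claim that
\begin{equation}\label{isol}
|x_i-x_0|>L^{-7n}\qquad\text{for all }i\ne0\text{ with }-p^-\le i\le p^+.
\end{equation}
Suppose that this fails for some $i$. If $|i|>n$, put $i'=i$. Otherwise let $i'=qi$, with $q\ge2$ chosen so that $n<|i'|\le2n$. In the latter case $(\mathcal L)$ gives $|x_{(s+1)i}-x_{si}|\le L^{2n}L^{-7n}$ for $0\le s<q$, and $q\le2n\le L^{2n}$. In both cases we get
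\[|x_{i'}-x_0|\le L^{-3n},\qquad n<|i'|\le\ell-n.\]
It follows that $|x_{i'+t}-x_t|\le L^{-2n}$ for $|t|\le n$, and so
\[\|A_{i',i'+n}-A_{0,n}\|\le nL^nL^{-2n}\le1,\qquad\|A_{i'-n,i'}^{-1}-A_{-n,0}^{-1}\|\le1.\]
By \eqref{back} and \eqref{forth}, we obtain
\[|A_{i',i'+n}v|+|A_{i'-n,i'}^{-1}v|\le4Le^{2R}+e^{2R}+2\le6Le^{2R}.\]
But the interval $[i'-n,i'+n]$ is contained in $[a,0]$ or in $[1,c]$, so the corresponding segment is $R$-hyperbolic. This contradicts \eqref{grow} when $R_0$ is large, and proves \eqref{isol}.

\paragraph{The probability of a match.}
Let $m$ be the smallest integer with $4\cdot2^{-m}\le L^{-7n}$. Then $m\le CR$. For $z\in G_m$, define $\mathcal S^\pm_z\subset\mathcal S^\pm$ as in Definition \ref{defS}, but using only segments whose points, except possibly the last one, are outside $\hat D_{m,z}$. By \eqref{isol}, if $x_0\in D_{m,z}$ then \eqref{match} holds with $\mathcal S^\pm_z$ in the place of $\mathcal S^\pm$.

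Fix $z$, and condition on all the coefficients except $(\zeta,B)=(\zeta_{m,z},B_{m,z})$. \emph{The sets $\mathcal S_z^\pm$ do not depend on $(\zeta,B)$}, since $f=g$ outside $\hat D_{m,z}$. If $f$ is adapted for no value of $(\zeta,B)$, the conditional probability is zero. Otherwise we apply Proposition \ref{cover} for one such value. We obtain finite sets
\[E^-\subset\mathcal S_z^-\cap(D_{m,z}\times\P^1),\qquad E^+\subset\mathcal S^+_z,\]
which are $\delta$-dense in these two sets, with $\delta=e^{CR-K}$, and which satisfy
\[\#E^-\cdot\#E^+\le e^{(2+\alpha+\beta)K+CR}.\]

Suppose that $f$ is adapted and that \eqref{match} holds for $\mathcal S_z^\pm$, with $x_0\in D_{m,z}$. By $(\mathcal L)$ there are $(x^*,[v^*])\in E^-$ and $(y^*,[w^*])\in E^+$, with $v^*,w^*$ unit vectors, such that
\[|\langle w^{*\perp},Df(x^*)v^*\rangle|\le C\delta\qquad\text{and}\qquad|f(x^*)-y^*|\le C\delta.\]
By \eqref{local} and \eqref{small}, the first inequality involves only $B$ and has probability at most $C\delta/\epsilon_m$. Given $B$, the second one confines $\zeta$ to a disk of radius $C\delta/\epsilon_m$. We sum over the pairs and over $z$, and we use $m\le CR$. The total probability is at most
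\begin{equation}\label{total}
C\,4^m\,e^{(2+\alpha+\beta)K+CR}\,(\delta/\epsilon_m)^3\le e^{-(1-\alpha-\beta)K+C_1R},
\end{equation}
where the constant $C_1$ does not depend on $K$.

We now choose $K=(C_1+1)R/(1-\alpha-\beta)$, which is at most $e^{R/2}$ when $R_0$ is large. The probability is then at most $e^{-R}$. Moreover $L^{2\ell+2}\le e^{C_*R}$ for a constant $C_*$, so the inequality in the statement implies \eqref{cancel}.\qed

\section{Proof of the coverings}

\subsection{Segments without excursion (Proof of Proposition \ref{thin})}\label{proofthin}
We use two standard consequences of the invariant cone fields of a hyperbolic set $\Lambda$.
\begin{itemize}
\item There are $\chi$ and $R_*$ such that $(\mathcal T_1)$ holds for every small neighborhood of $\Lambda$.
\item Let $\phi$ be a continuous extension of $\log\|Df|E^u\|$. For every $\eta>0$, the segments without excursion from a small enough neighborhood satisfy $\log\|A_{0,p}\|\ge\sum_{t<p}\phi(x_t)-\eta p-O(1)$.
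\end{itemize}
We fix $\chi$, $R_*$ and $L$, and hence $\rho(R_*)$. If $\Lambda$ is thin, we choose rationals $\alpha>d^u$ and $\beta>d^s$ with $\alpha+\beta<1$.

By the variational principle \cite{Wa}, the pressure of $-\alpha\phi$ on $\Lambda$ equals $\sup_\mu(h(\mu)-\alpha\lambda^u(\mu))$. It is negative, say less than $-4\eta$. Let $\rho\le\rho(R_*)/4$ be such that $\phi$ varies by less than $\eta$ between points at distance at most $2\rho$. For some $T$ there is a finite $(T,\rho)$-spanning set $E\subset\Lambda$ with
\[\sum_{y\in E}\exp\Big(-\alpha\sum_{t<T}\phi(f^ty)\Big)\le e^{-3\eta T}.\]
If $V$ is small enough, then every piece of orbit made of $T$ points of $V$ is $\rho$-close to one in $\Lambda$. It is therefore $2\rho$-close to the orbit of a point of $E$.

Cut a segment without excursion into blocks of $T$ points of $V$, followed by a remainder of at most $T$ points. We code each block by such a point of $E$. We code the remainder by its length and by the cell containing its first point, in a fixed finite partition of $\D$ of diameter at most $L^{-T}\rho(R_*)$. The codes define a $\rho(R_*)$-partition. Its forward weight is $O\big(\sum_{q\ge0}e^{(-3\eta+2\eta)Tq}\big)$, which is finite. The backward weight is treated in the same way, with $E^s$ and $\beta$.\qed

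\subsection{Refinement and counting}

\begin{lemm}\label{refine}
Let $1\le R\le R'$. A set of $R$-hyperbolic segments $(x_0,\dots,x_p)$ which are pairwise $\rho(R)$-close can be split into at most $e^{CR'}$ sets of pairwise $\rho(R')$-close segments.
\end{lemm}

\begin{proof}
Let $n=n(R)$, take two segments of the set, and let $n\le t\le p-n$. By $(\mathcal L)$,
\[|\Delta_{t+n}-A_{t,t+n}\Delta_t|\le\sum_{i<n}L^{n-i}(L^i|\Delta_t|)^2\le L^{2n}|\Delta_t|^2\le|\Delta_t|.\]
The same holds backwards. As $\chi n\ge8R$, inequality \eqref{grow} gives
\[\max(|\Delta_{t-n}|,|\Delta_{t+n}|)\ge\big(\tfrac12e^{\chi n-2R}-1\big)|\Delta_t|\ge e^{\chi n/2}|\Delta_t|.\]
Put $\sigma=\min(t,p-t)$. We iterate this inequality $\lfloor\sigma/n\rfloor$ times and use $\rho(R)\le e^{-\chi n/2}$. We obtain $|\Delta_t|\le e^{-\chi\sigma/2}$ for every $t$.

Let $\rho'=\rho(R')$ and $w=\lceil\frac2\chi\log\frac1{\rho'}\rceil\le CR'$. We split the set according to the cells containing $x_0$ and $x_p$, in a square grid with cells of diameter $\rho'L^{-w}$. This gives at most $e^{CR'}$ pieces. In each piece we have $|\Delta_t|\le\rho'$: for $\sigma\le w$ by $(\mathcal L)$, and for $\sigma>w$ by the previous bound.
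\end{proof}

\begin{lemm}\label{count}
If $f$ is adapted, then the family of $j$-regular segments has a $\rho(R_j)$-partition of forward weight at most $e^{CR_j}$, and one of backward weight at most $e^{CR_j}$.
\end{lemm}

\begin{proof}
We construct partitions of forward weight at most $Z_j$, with $Z_j\ge1$. The backward case is identical. By $(\mathcal T_1)$, $(\mathcal T_2)$ and Lemma \ref{refine}, we can take $Z_0=e^{C'R_0}$ for a constant $C'$.

Given the partition of level $j$, Lemma \ref{refine} refines it into a $\rho(R_{j+1})$-partition of weight at most $Z'=e^{CR_{j+1}}Z_j$. A $(j+1)$-regular segment $(x_0,\dots,x_p)$ is either $j$-regular, or it has a $2^j$-th excursion $t$. In the second case $(x_0,\dots,x_t)$ and $(x_{t+1},\dots,x_p)$ are $j$-regular, and we classify the segment by the pair of their classes. By $(\mathcal H_1)$,
\[\|A_{0,p}\|\ge L^{-1}e^{-2R_{j+1}}\|A_{0,t}\|\,\|A_{t+1,p}\|.\]
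So the new partition has weight at most $Z'+Le^{2R_{j+1}}Z'^2$. After enlarging $C'$, we can take $Z_{j+1}=e^{C'R_{j+1}}Z_j^2$. Since $R_{j+1}\ge4R_j$, it follows by induction that $Z_j\le e^{2C'R_j}$.
\end{proof}

\subsection{The sets $\mathcal S^\pm$ (Proof of Proposition \ref{cover})}\label{proofcover}
By reversing time, it suffices to treat $\mathcal S^+$. We consider only the segments which appear in Definition \ref{defS}. By $(\mathcal H_2)$ their length satisfies $p\le(K+R+\log L)/\chi\le e^R$. Each class of Lemma \ref{count} which contains one of them has weight at least $(Le^K)^{-\alpha}$. So there are at most $e^{\alpha K+CR}$ such classes.

Fix one of these classes and a reference segment $(x^*_t)$ in it. Let $A^*$ be the matrix $A_{0,p}$ of the reference segment, and let $e$ be a unit vector most expanded by $A^*$. Take two segments $(x_t)$ and $(x'_t)$ of the class. By $(\mathcal L)$ we can write $\Delta_{t+1}=\bar A_t\Delta_t$, where $\bar A_t$ is within $2L\rho(R)$ of both $Df(x_t)$ and $Df(x^*_t)$. As $\rho(R)\le e^{-16R}$ and $p\le e^R$, Lemma \ref{perturb} applies to both $(x_t)$ and $(x^*_t)$. It gives
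\[|\Delta_t|\le2\|A_{0,t}\|\,|\Delta_0|\qquad\text{and}\qquad|A^*\Delta_0|\le|\Delta_p|+\tfrac1{10}\|A^*\|\,|\Delta_0|.\]
The second inequality implies $|\langle\Delta_0,e\rangle|\le e^{-K}+|\Delta_0|/10$, and hence
\[|\Delta_0|\le\tfrac{10}9\big(e^{-K}+|\langle\Delta_0,e^\perp\rangle|\big).\]
We cut the class into at most $3e^K$ pieces, in each of which $\langle x_0,e^\perp\rangle$ varies by at most $e^{-K}$. Within a piece we have $|\Delta_0|\le3e^{-K}$.

Now let $(x_t)$ and $(x'_t)$ be in the same piece, with vectors $v$ and $v'$ as in Definition \ref{defS}. We have
\[A_{0,p}v'=A'_{0,p}v'+\sum_{t<p}A_{t+1,p}(A_t-A'_t)A'_{0,t}v'.\]
By $(\mathcal H_1)$ we have $\|A_{t+1,p}\|\,\|A_{0,t}\|\le Le^{2R}\|A_{0,p}\|\le L^2e^{2R+K}$. Also $\|A_t-A'_t\|\le L|\Delta_t|\le6L\|A_{0,t}\|e^{-K}$. Therefore
\[|A_{0,p}v'|\le e^{4R}+6pL^3e^{6R}\le e^{CR}.\]
Moreover $|A_{0,p}v|\le e^{4R}$ and $\|A_{0,p}\|\ge e^K$. So both $[v]$ and $[v']$ make an angle at most $e^{CR-K}$ with the line most contracted by $A_{0,p}$. Each piece thus contributes a subset of $\mathcal S^+$ of diameter at most $e^{CR-K}$, and there are at most $e^{(1+\alpha)K+CR}$ pieces in all.\qed

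\section{Proof of the isolation estimates}

\subsection{Proof of Theorem \ref{thB}}
Fix $L$, and integers $N,m\ge1$. Fix $z\in G_m$, and put $T=N^42^{(3r+5)m}$. Say that $x$ is \emph{exceptional} for $(N,m,z)$ if the following conditions hold:
\begin{itemize}
\item $f$ is a diffeomorphism satisfying $(\mathcal L)$, and $x\in D_{m,z}$ belongs to a sink of minimal period $N$;
\item the other points of this sink are outside $\hat D_{m,z}$;
\item $\kappa(x)\ge T$.
\end{itemize}
We bound the expected number of exceptional points. Here the constants $C$ depend only on $L$, $r$ and $\epsilon_0$.

Condition on all the coefficients except $(\zeta,B)=(\zeta_{m,z},B_{m,z})$, and put $X=g^{N-1}$. Let $Y$ be the set of $y\in\D$ such that $X(y)\in D_{m,z}$, the matrix $DX(y)$ is invertible, and $y,\dots,g^{N-2}(y)$ lie in $\D\setminus\hat D_{m,z}$. For $y\in Y$ put
\[J=Dg(X(y))+\epsilon_m2^mB,\qquad\Phi_B(y)=\epsilon_m^{-1}\big(y-g(X(y))\big)-2^mB\,(X(y)-z).\]
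If $x$ is exceptional, then $y=f(x)$ belongs to $Y$ and $x=X(y)$. By \eqref{local} we then have $\zeta=\Phi_B(y)$ and $Df(x)=J$.

The multipliers and the defect of $x$ depend only on $y$ and $B$. Let $Y_B$ be the set of $y\in Y$ for which $\|J^{\pm1}\|\le L$, the eigenvalues of $J\,DX(y)$ have modulus at most $1$, and this defect is at least $T$. On $Y_B$ we have
\[|\det D\Phi_B|=\epsilon_m^{-2}\,|\det(I-J\,DX)|\le4\epsilon_m^{-2}.\]
The density of $\zeta$ is $1/4$. By the area formula and Fubini's theorem, the expected number of exceptional points is thus at most
\begin{equation}\label{rice}
\epsilon_m^{-2}\int_Y\Prob(y\in Y_B)\,dy.
\end{equation}

Fix $y\in Y$. If $y\in Y_B$, then one of the following two cases occurs.

\emph{First case: $\|DX(y)\,J\|\ge T$.} Then $\|DX(y)\|\ge T/L$, while $|\tr(J\,DX(y))|\le2$. By \eqref{small}, this has probability at most $C/(T\epsilon_m2^m)$.

\emph{Second case: $T\|A_{-p,q}\|\le\|A_{-p,0}\|\,\|A_{0,q}\|$ for some $p,q\ge1$ with $p+q\le N$.} Write $A_{-p,q}=FJP$ with $F=A_{1,q}$ and $P=A_{-p,0}$. These two matrices do not depend on $B$. Let $e$ be a unit vector most expanded by $F$, and let $u$ be a unit vector along the major axis of the image of the unit disk by $P$. Then $\|FJP\|\ge\|F\|\,\|P\|\,|\langle e,Ju\rangle|$, so $|\langle e,Ju\rangle|\le L/T$. By \eqref{small}, for each $(p,q)$ this has probability at most $C/(T\epsilon_m2^m)$.

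Hence \eqref{rice} is at most $CN^22^{(3r+2)m}/T$. The sum over $z\in G_m$ is at most $CN^{-2}2^{-m}$, which is summable over $N$ and $m$. So almost surely, for every $L$, there are only finitely many exceptional points.

Let now $x$ be any point of a sink. Let $m$ be the smallest integer with $4\cdot2^{-m}<d(x)$, so that $2^m\le8/d(x)$, and let $z$ be such that $x\in D_{m,z}$. The other points of the sink are outside $\hat D_{m,z}$. Unless $x$ is exceptional, we get
\[\kappa(x)<N^4\big(8/d(x)\big)^{3r+5}.\]
The finitely many exceptional points are absorbed in the constant.\qed

\subsection{Proof of Corollary \ref{corB}}
Here the constants $C$ may depend on $f$. Choose $V$ so that $(\mathcal T_1)$ holds (Proposition \ref{thin}). By \eqref{radius}, a sink of large period has $k\ge1$ points outside $V$. Let $0=t_0<\dots<t_{k-1}<t_k=N$ be the times at which it is outside $V$.

By $(\mathcal T_1)$ we have $\|A_{t_i,t_{i+1}}\|\ge C^{-1}e^{\chi(t_{i+1}-t_i)}$. By the definition of the defect, $\kappa(x_0)\ge\|A_{0,N}\|$, and for $1\le i<k$:
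\[\|A_{0,t_{i+1}}\|\ge\kappa(x_{t_i})^{-1}\|A_{0,t_i}\|\,\|A_{t_i,t_{i+1}}\|.\]
Hence $\prod_{i<k}\kappa(x_{t_i})\ge C^{-k}e^{\chi N}$, and one of the points $x=x_{t_i}$ satisfies $\kappa(x)\ge C^{-1}e^{\chi N/k}$. Theorem \ref{thB} gives
\[d(x)^{3r+5}\le CN^4e^{-\chi N/k}.\]
Put $c=\chi/(3r+10)$. If $k\le cN/\log N$ and $N$ is large, then $CN^4\le N^5\le e^{5cN/k}$. So $d(x)\le e^{-cN/k}$.\qed

\section{Computational proofs}\label{seccomp}

\subsection{Proof of Lemma \ref{matrices}}
For a unit vector $e$, write $Pe=sv+s'v^\perp$. Then $|s|\le\|P\|$ and
\[|s'|=|\det(v,Pe)|=|\det P|\,|\det(P^{-1}v,e)|\le\frac{\|P\|}{\|P^{-1}\|}\,|P^{-1}v|.\]
As $|FPe|\le|s|\,|Fv|+|s'|\,\|F\|$, this proves \eqref{ma}.

Let $\sigma_1=\|P\|$ and $\sigma_2=1/\|P^{-1}\|$. Write $P=\sigma_1u_1e_1^T+\sigma_2u_2e_2^T$ in orthonormal bases, and put $P_1=\sigma_1u_1e_1^T$ and $v_1=|\langle v,e_1\rangle|$. We have $\|FP-FP_1\|\le\sigma_2\|F\|$ and $|FP_1v|=\|FP_1\|\,v_1$. Hence
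\[|FPv|\ge\|FP\|\,v_1-2\sigma_2\|F\|.\]
The hypothesis gives $\|F\|\le e^R\|FP\|/\sigma_1$. Therefore $v_1\le|FPv|/\|FP\|+2e^R\sigma_2/\sigma_1$. Since $|Pv|\le\sigma_1v_1+\sigma_2$, this proves \eqref{mb}.\qed

\subsection{Proof of Lemma \ref{perturb}}
Expand the product of the matrices $A_s+(\bar A_s-A_s)$. The term in which the difference is chosen at the times $s_1<\dots<s_q$ has norm at most
\[\eta^q\,\|A_{0,s_1}\|\,\|A_{s_1+1,s_2}\|\cdots\|A_{s_q+1,t}\|.\]
We apply $(\mathcal H_1)$ at the $2q$ times $s_i$ and $s_i+1$, and we use $\|A_{s_i}\|\ge1/L$. The above norm is then at most $(\eta Le^{2R})^q\|A_{0,t}\|$. The sum of the terms with $q\ge1$ is at most
\[\big((1+\eta Le^{2R})^p-1\big)\|A_{0,t}\|\le(e^{1/20}-1)\|A_{0,t}\|\le\tfrac1{10}\|A_{0,t}\|.\qquad\qed\]

\end{document}
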